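\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\K}{\mathbb{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Af}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ad}{{\rm ad}}

\begin{document}

\begin{center}
{\LARGE\bf Moduli of weakly closed groups of polynomial automorphisms above the affine group.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.4cm}

\begin{abstract}
Over an uncountable algebraically closed field of characteristic zero, and in every dimension $n\ge3$, the closed subsets of an arbitrary affine variety, ordered by inclusion, embed in the set of weakly closed groups of polynomial automorphisms containing the affine group. Moreover, no set of automorphisms of bounded degree generates the whole automorphism group, even if one may pass to limits.
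\end{abstract}

\section{Introduction}

\ \ \ We fix an uncountable algebraically closed field $\K$ of characteristic zero, for instance $\mathbb{C}$, and we put $R=\K[x_1,\ldots,x_n]$.\\

Let $\GG$ be the group of $\K$-algebra automorphisms of $R$. The degree of $\sigma\in\GG$ is the largest of the degrees of the $\sigma(x_i)$. The elements of degree one form the \textit{affine subgroup} $\Af$. We call $\sigma$ \textit{triangular} if $\sigma(x_i)\in\K^*x_i+\K[x_{i+1},\ldots,x_n]$ for all $i$. The affine and the triangular automorphisms generate the \textit{tame subgroup} $\TT$.\\

The elements of degree at most $d$ form an algebraic variety $\GG_{\le d}$. A subset $X\subset\GG$ is \textit{closed} when it meets every $\GG_{\le d}$ in a closed set. A \textit{limit} of elements of $X$ is a point of the closure of a set $U\subset X$ which is locally closed in some $\GG_{\le d}$. The set $X$ is \textit{weakly closed} when it contains all these limits. This notion is due to Furter and Kraft (see \cite{FK} and Definition~3.1 in \cite{EP}). It says that $X$ is stable under degeneration in algebraic families.\\

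Edo proved in \cite{E} that every closed subgroup strictly larger than $\Af$ contains $\TT$, and he asked for a description of the closed subgroups containing $\Af$. His method is a degeneration, and we study his problem for the subgroups which are stable under degeneration.

\begin{question}\label{q}
What are the weakly closed subgroups between $\Af$ and $\GG$?
\end{question}

We show that, from dimension three on, these subgroups have moduli of every dimension and reproduce the Zariski topology of every affine variety.

\begin{theorem}[$n\ge3$]\label{thm:main}
Let $V$ be an affine variety. There is an algebraic family $(\UU_v)_{v\in V}$ of additive one-parameter subgroups of $\GG$ and, for each countable union $\Lambda$ of closed subsets of $V$, a weakly closed subgroup $\HH_\Lambda$ containing $\TT$, with the following properties.\\
a) If $v\in\Lambda$ then $\UU_v\subset\HH_\Lambda$. If $v\notin\Lambda$ then $\UU_v\cap\HH_\Lambda$ is countable, and it is trivial when $n\ge4$.\\
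b) If $\Lambda\subset\Lambda'$ then $\HH_\Lambda\subset\HH_{\Lambda'}$. Otherwise no conjugate of $\HH_\Lambda$ lies in $\HH_{\Lambda'}$.
\end{theorem}

For $V=\K$, this gives uncountably many additive group actions of bounded degree, none of which can be obtained from $\TT$ and countably many of the others by taking products and limits, however often these two operations are repeated. The same method gives a second result.

\begin{theorem}[$n\ge3$]\label{thm:deg}
For every $d\ge1$, some weakly closed subgroup different from $\GG$ contains both $\TT$ and $\GG_{\le d}$.
\end{theorem}

For $n=2$, the only closed subgroups containing $\Af$ are $\Af$ and $\GG$ (see \cite{E}). The same conclusion was asserted for all $n$ by Bodnarchuk \cite{B}, on the basis of a statement of Shafarevich on Lie algebras of ind-groups which Furter and Kraft disproved (see \cite{FK}).\\

For $n=3$, Shestakov and Umirbaev \cite{SU} showed that $\TT\ne\GG$. Edo and Poloni \cite{EP}, and then Kuroda \cite{K2}, found wild limits of tame automorphisms. These papers leave open whether every automorphism is such a limit, that is, whether the weakly closed subgroups containing $\TT$ reduce to $\GG$ alone. Each of our theorems implies that they do not, for any $n\ge3$. The proofs do not use the Shestakov--Umirbaev theory.\\

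The new tool is an invariant of a pair of additive group actions. Along an orbit of the first action, the points where the second one is tangent form a configuration on an affine line. Under degeneration, this configuration can only specialize. In Section~2, we prescribe the allowed configurations and obtain weakly closed subgroups. In Section~3, we build for each configuration an action which cannot be reached unless this configuration is allowed. Section~4 deduces the two theorems.\\

Two problems of \cite{E} are not settled here. Our subgroups need not be closed (Corollary~\ref{cor:notclosed}), so we do not decide whether $\TT$ is dense in $\GG$. They also all contain the Nagata automorphism, so we do not decide whether it is a limit of tame automorphisms.

\section{Weakly closed subgroups}

\ \ \ In this section, $n\ge2$ is arbitrary and $m\ge1$ is a fixed integer. The hypothesis on the cardinality of $\K$ is used through the following classical fact.
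\begin{quote}
$(*)$\ \ An irreducible variety over $\K$ is not a countable union of proper closed subsets.
\end{quote}

We abbreviate ``nonzero locally nilpotent $\K$-derivation'' to LND. An LND $D$ of $R$ defines a subgroup $\UU(D)=\{e^{tD}\,;\,t\in\K\}$ of $\GG$. We need two standard properties (see \cite{Fr3}). An LND of $R$ has divergence zero. If $E$ is an LND of a $\K$-domain and $b$ divides $E(b)$, then $E(b)=0$.

The group $\GG$ acts on derivations by $\sigma\cdot E=\sigma E\sigma^{-1}$. If $D$ is an LND of $R$, then
$$e^{sD}\cdot E=\sum_{k\ge0}\frac{s^k}{k!}\,\ad_D^k(E),\qquad \ad_D(E)=[D,E],$$
and the sum is finite. We write $\partial_1=\partial/\partial x_1$.\\

Let $P_m$ be the space of polynomials of degree at most $m$ in one variable $s$. A \textit{cone} is a closed subset of $P_m$ which contains the constants and is stable under the substitutions
$$p(s)\mapsto\lambda\,p(\alpha s+\beta),\qquad \lambda,\alpha\in\K^*,\ \beta\in\K.$$
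A set $S\subset P_m$ is \textit{admissible} if it is the union of a sequence of cones $Z_1\subset Z_2\subset\cdots$. Every cone is admissible.\\

For two LNDs $D,E$ of $R$ and $b,c\in R$, put
$$T^{D,E}_{b,c}(s)=D(b)\,(e^{sD}\cdot E)(c)-D(c)\,(e^{sD}\cdot E)(b)\ \in R[s].$$
Evaluating the coefficients at a point $a\in\K^n$ gives an element of $\K[s]$. The elements obtained in this way, for all $a,b,c$, are the \textit{tangency polynomials} of $(D,E)$. We say that $D$ and $E$ are \textit{$S$-adjacent} if
\begin{itemize}
\item[(i)] $\ad_D^{m+2}(E)=0$ and $\ad_E^{m+2}(D)=0$;
\item[(ii)] all tangency polynomials of $(D,E)$ and of $(E,D)$ belong to $S$.
\end{itemize}
A tangency polynomial depends only on $(a,db(a),dc(a))\in\K^{3n}$, and it does so polynomially. By $(*)$, two $S$-adjacent LNDs are therefore $Z_k$-adjacent for some~$k$.

Adjacency is symmetric. It is $\GG$-invariant because
$T^{\sigma\cdot D,\,\sigma\cdot E}_{\sigma(b),\,\sigma(c)}=\sigma(T^{D,E}_{b,c})$.
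It is unaffected by multiplying $D$ and $E$ by $\alpha,\lambda\in\K^*$, since this replaces $T(s)$ by $\alpha\lambda T(\alpha s)$. Two commuting LNDs are always adjacent, since their tangency polynomials are constant.

Two LNDs are \textit{$S$-equivalent} if they are joined by a finite chain of LNDs in which consecutive terms are $S$-adjacent. The group $\GG$ permutes the equivalence classes. We denote by $C(S)$ the class of $\partial_1$, and by
$$\HH(S)=\{\sigma\in\GG\,;\ \sigma\cdot\partial_1\in C(S)\}$$
the stabilizer of this class. It is a subgroup of $\GG$, and it increases with $S$.

\begin{theorem}[$n\ge2$]\label{thm:H}
Let $S\subset P_m$ be admissible.\\
a) The subgroup $\HH(S)$ is weakly closed and contains $\TT$.\\
b) Let $D$ be an LND of $R$. If $D\in C(S)$ then $\UU(D)\subset\HH(S)$. If $D\notin C(S)$ then $\UU(D)\cap\HH(S)$ is countable.
\end{theorem}

{\bf Proof\ }
For $N\ge1$, consider the nonzero derivations $E$ such that $\deg E(x_i)\le N$ and $E^{N+1}(x_i)=0$ for all $i$. Their classes $[E]$ modulo scalars form a projective variety $X_N$. All of them are LNDs, and every LND appears in $X_N$ for $N$ large.

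Since $Z_N$ is closed, the $Z_N$-adjacent pairs form a closed subset of $X_N\times X_N$. Hence the chains $([E_0],\ldots,[E_N])\in X_N^{N+1}$ with $[E_0]=[\partial_1]$ and with $Z_N$-adjacent consecutive terms form a projective variety. Its image $C_N$ under the last projection is closed in $X_N$. A chain can be lengthened by repeating a term, so that
\begin{equation}\label{eq:union}
E\in C(S)\iff [E]\in C_N\ \text{ for some }N.
\end{equation}
a) If $\sigma$ is affine or triangular, then $\sigma\cdot\partial_1$ has constant coefficients and commutes with $\partial_1$. Thus $\TT\subset\HH(S)$.

For any $\sigma\in\GG_{\le d}$, the coefficients of $\sigma\cdot\partial_1$ are cofactors of the Jacobian matrix of $\sigma$, divided by its constant determinant. So $\sigma\mapsto[\sigma\cdot\partial_1]$ is a morphism from $\GG_{\le d}$ to a projective space. By (\ref{eq:union}), $\HH(S)\cap\GG_{\le d}$ is a countable union of closed sets. By $(*)$, every irreducible locally closed subset of $\GG_{\le d}$ contained in $\HH(S)$ lies in one of these closed sets, and so does its closure.\\
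b) The group $\UU(D)$ fixes $D$, so it stabilizes the class of $D$. This proves the first assertion. Suppose now that $\UU(D)\cap\HH(S)$ is uncountable. By (\ref{eq:union}), there is an $N$ such that $[e^{tD}\cdot\partial_1]\in C_N$ for infinitely many $t$. The map $t\mapsto[e^{tD}\cdot\partial_1]$ extends to the projective line, whose image must then lie in $C_N$. Its value at infinity is $[E]$, where $E=\ad_D^k(\partial_1)$ is the last nonzero iterated bracket. Hence $E\in C(S)$. Since $[D,E]=0$, we get $D\in C(S)$.\\

\textbf{Remark:} Edo and Poloni use $(*)$ in a similar way, to prove that the limits of tame automorphisms in dimension three form a weakly closed set (Corollary~3.4 in \cite{EP}). The point here is that chains of derivations move in projective varieties. They always have limits, whereas the factors of a converging product of automorphisms may diverge.

\begin{corollary}\label{cor:bounded}
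If $m\ge d^n$, then $\GG_{\le d}\subset\HH(P_{m-1})$, where $P_{m-1}$ is viewed as a cone in $P_m$.
\end{corollary}

{\bf Proof\ }
Let $\sigma\in\GG_{\le d}$. By Gabber's bound, $\deg(\sigma^{-1})\le d^{n-1}$ (Corollary~1.4 in \cite{BCW}). The coefficients $\sigma(\partial_1\sigma^{-1}(x_i))$ of $E=\sigma\cdot\partial_1$ thus have degree less than $d^n$, and so do those of $\sigma^{-1}\cdot\partial_1$. Both derivations are killed by $\ad_{\partial_1}^m$. Conjugating the second relation by $\sigma$, we get $\ad_{\partial_1}^m(E)=\ad_E^m(\partial_1)=0$. All the tangency polynomials then have degree less than $m$, and $E$ is $P_{m-1}$-adjacent to $\partial_1$.

\section{Dimension at least three}

\ \ \ From now on $n\ge3$, and the variables $x_1,\ldots,x_n$ are called $z,y,x,w_1,\ldots,w_{n-3}$. In particular $\partial_1=\partial_z$. We write $w$ for the list of the $w_i$, which is empty if $n=3$.

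Fix $p\in P_m$ of degree exactly $m$. Put $e=m+1\ge2$. Let $q$ be the polynomial of degree $e$ with $q'=p$ and $q(0)=0$, and let $\gamma$ be its leading coefficient. We set
$$f=xz-q(y),\qquad u=f\,w_1\cdots w_{n-3},$$
$$\Delta=x\,\partial_y+p(y)\,\partial_z,\qquad \Delta'=z\,\partial_y+p(y)\,\partial_x.$$
These two LNDs kill $f$ and $w$. For the Poisson bracket
$\{b,c\}=\det\frac{\partial(f,b,c)}{\partial(x,y,z)}$ we have
$$\{x,y\}=x,\quad\{y,z\}=z,\quad\{x,z\}=p(y),\quad \Delta=\{x,\cdot\,\},\quad\Delta'=-\{z,\cdot\,\}.$$
The derivation $x^2u^{-1}\Delta=\{x^3/(3u),\cdot\,\}$ is an LND of $R[1/u]$. Its exponential $\theta$ fixes $x,f,w$, commutes with $\Delta$ and preserves the bracket. Put
$$\eta=\theta(y)=y+\frac{x^3}{u},\qquad \zeta=\theta(z)=z+\frac{q(\eta)-q(y)}{x},\qquad r=u\eta,\qquad g=u^e\zeta.$$
Then $r$ and $g$ belong to $R$, and
\begin{equation}\label{eq:rel}
x\zeta=f+q(\eta),\qquad r\equiv x^3\ \ {\rm mod}\ uR,\qquad g\equiv\gamma x^{3e-1}\ \ {\rm mod}\ uR.
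\end{equation}
We define an LND of $R[1/u]$ by
$$D_p=u^e\,\theta\Delta'\theta^{-1}.$$
It kills $w,f,\zeta$, and it satisfies $D_p(\eta)=g$ and $D_p(x)=u^ep(\eta)$. Since $\deg p=e-1$, we have $D_p(x)\in uR$. Hence $D_p(y)=g-3x^2D_p(x)/u\in R$. From $D_p(f)=0$ we get $xD_p(z)\in R$. As $D_p(z)\in R[1/u]$ and $x$ is prime to $u$, it follows that $D_p(z)\in R$. So $D_p$ is an LND of $R$.\\

\textbf{Remark:} For $n=3$, the passage from $\Delta$ to $D_p$ is one of Freudenburg's local slice constructions (see \cite{Fr1}). Kuroda \cite{K1} used the Shestakov--Umirbaev theory to study the wildness of exponentials obtained by such constructions. Subrings generated by the elements of small degree, such as $R_1$ below, are studied in \cite{Fr2}.

\begin{theorem}[$n\ge3$]\label{thm:iff}
Let $S\subset P_m$ be admissible. Then $D_p\in C(S)$ if and only if $p\in S$.
\end{theorem}

We begin with the easier implication.

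\begin{lemma}\label{lem:if}
If $p\in S$, then $D_p\in C(S)$.
\end{lemma}

{\bf Proof\ }
We have $\ad_\Delta^k(\Delta')=-\{\Delta^k(z),\cdot\,\}$, and $\Delta^k(z)=x^{k-1}p^{(k-1)}(y)$ for $k\ge1$. Thus $\ad_\Delta^{m+2}(\Delta')=0$. Checking on pairs of variables, we find
$$\Delta(b)\Delta'(c)-\Delta(c)\Delta'(b)=-p(y)\{b,c\}.$$
The automorphism $e^{s\Delta}$ preserves $\Delta$ and the bracket, so
$$T^{\Delta,\Delta'}_{b,c}(s)=-p(y+sx)\{b,c\}.$$
Let $Z\subset S$ be a cone containing $p$. The tangency polynomials of $(\Delta,\Delta')$ lie in $Z$. Exchanging $x$ and $z$ gives the same conclusions for $(\Delta',\Delta)$.

Both derivations kill $u$. Replacing $\Delta'$ by $u^e\Delta'$ therefore preserves (i), and at a point where $u\ne0$ it only rescales the tangency polynomials and their variable. On the open set $u\ne0$, the automorphism $\theta$ carries $(\Delta,u^e\Delta')$ to $(\Delta,D_p)$. Hence $\Delta$ and $D_p$ satisfy (i), and their tangency polynomials at points of this open set lie in $Z$. As $Z$ is closed, this holds at every point. So $D_p$ is $S$-adjacent to $\Delta$, which commutes with $\partial_z$.\\

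For the converse we use a degree function. By (\ref{eq:rel}),
$$R[1/(ug)]=\K[w,f,u^{-1},\zeta^{\pm1}][\eta].$$
The $n$ functions $w,f,\zeta,\eta$ are thus coordinates on the open set $ug\ne0$. Let $\nu$ be the degree with respect to $\eta$ in this ring. It vanishes on $w,f,g$, while $\nu(r)=1$ and $\nu(x)=e$. We put
$$B=\K[w,f,g],\qquad R_1=B[r,x]\subset R.$$
The ring $B$ is a polynomial ring in $w,f,g$. Multiplying the first identity of (\ref{eq:rel}) by $u^e$ gives
\begin{equation}\label{eq:hyp}
xg=u^ef+u^eq(r/u),
\end{equation}
whose right-hand side is $\gamma r^e$ plus $u$ times a polynomial of degree less than $e$ in $r$. The monomials $r^ix^j$, with $0\le i<e$ and $j\ge0$, therefore span $R_1$ over $B$. Their degrees $\nu(r^ix^j)=i+ej$ are pairwise distinct, so they form a basis. In particular, (\ref{eq:hyp}) generates the relations between $w,f,g,r,x$. Note also that $R_1[1/u]=\theta(R[1/u])=R[1/u]$.

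\begin{lemma}\label{lem:low}
Every $b\in R$ with $\nu(b)\le 3e-2$ belongs to $R_1$.
\end{lemma}

{\bf Proof\ }
Write $b=\sum b_{ij}r^ix^j$ with $b_{ij}\in B[1/u]$ and $0\le i<e$. Only pairs with $i+ej\le3e-2$ occur. They satisfy $j\le2$ and $(i,j)\ne(e-1,2)$, so the corresponding integers $3i+j$ are distinct and lie between $0$ and $3e-2$.

Let $\pi\in\{f,w_1,\ldots,w_{n-3}\}$ and $B_0=\K[w,f]/(\pi)$. As $R[1/x]=\K[w,f,x^{\pm1},y]$, the polynomial ring $B_0[x]$ embeds in $R/\pi R$. By (\ref{eq:rel}), reduction modulo $\pi$ identifies $B/\pi B$ with $B_0[x^{3e-1}]$ and sends $r^ix^j$ to $x^{3i+j}$. The monomials occurring in $b$ thus remain linearly independent over $B/\pi B$.

Let $\delta\in B$ be the least common denominator of the $b_{ij}$. If it is not constant, it is divisible by some $\pi$ as above. Reducing $\delta b=\sum(\delta b_{ij})r^ix^j$ modulo $\pi R$ shows that every $\delta b_{ij}$ lies in $\pi B$. This contradicts the minimality of $\delta$.

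\begin{lemma}\label{lem:pole}
An LND $E$ of $R$ such that $E(R_1)\subset R_1$ kills $f$ and all the $w_i$.
\end{lemma}

{\bf Proof\ }
Take $\pi$ and $B_0$ as in the previous proof. By (\ref{eq:hyp}),
$$R_1/\pi R_1\simeq B_0[g,r,x]/(xg-\gamma r^e).$$
This is a domain in which $r-x^3$ and $u/\pi$ are nonzero. The localization of $R_1$ at $\pi R_1$ is then a discrete valuation ring, with uniformizer $\pi$, and it is stable under $E$. The element $y=(r-x^3)/u$ has valuation $-1$.

Suppose that $E(\pi)\notin\pi R_1$. For $k\ge1$ and a unit $c$ of the valuation ring, the element
$$E(c\pi^{-k})=-kcE(\pi)\pi^{-k-1}+E(c)\pi^{-k}$$
has valuation $-k-1$. So $E^k(y)\ne0$ for all $k$, which is impossible since $y\in R$. Hence $\pi$ divides $E(\pi)$, and $E(\pi)=0$.\\

Let $\DD$ be the set of LNDs of $R$ which kill $w$, $f$ and $g$. It contains $D_p$. It does not contain $\partial_z$, because $\partial_z(f)=x$. The next result shows that a chain can leave $\DD$ only if $p$ is allowed.

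\begin{proposition}\label{prop:exit}
If some $D\in\DD$ is $S$-adjacent to an LND $E\notin\DD$, then $p\in S$.
\end{proposition}

{\bf Proof\ }
Choose a cone $Z\subset S$ such that $D$ and $E$ are $Z$-adjacent. The derivation $D$ extends to an LND of $R[1/(ug)]$. In the coordinates $w,f,\zeta,\eta$, it is therefore $h\,\partial_\eta$ with $0\ne h\in\K[w,f,u^{-1},\zeta^{\pm1}]$. So $\nu(b)$ is the degree in $s$ of $e^{sD}(b)$.

\textit{Step 1: $E$ kills $w$ and $f$.} We have $e^{sD}(E(b))=(e^{sD}\cdot E)(e^{sD}(b))$, and by (i) the derivation $e^{sD}\cdot E$ has degree at most $e$ in $s$. Thus $\nu(E(b))\le\nu(b)+e$ for all $b\in R$. When $b$ is one of $w_i,f,g,r,x$, this is at most $2e\le3e-2$. Lemma~\ref{lem:low} gives $E(R_1)\subset R_1$, and Lemma~\ref{lem:pole} applies. Since $E\notin\DD$, we also get $E(\zeta)\ne0$.

\textit{Step 2: the value of $E(\zeta)$ at $\zeta=0$.} Let $L=\K(w,f)$. By Step~1, $E$ extends to an $L$-linear LND of the localization $\Sigma=L[x,\eta,\zeta]$ of $R$. This ring has the basis $\eta^ix^j$ ($0\le i<e$, $j\ge0$) over $L[\zeta]$, with distinct degrees $i+ej$. Because $D(g)=0$, we have
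\begin{equation}\label{eq:T}
T^{D,E}_{r,g}(s)=D(r)\,e^{sD}(E(g))=u^{e+1}h\;e^{sD}(E(\zeta)).
\end{equation}
By (ii), this has degree at most $m$ in $s$. So $\nu(E(\zeta))<e$, and
$$E(\zeta)=F(\zeta,\eta)\quad\text{with}\quad F\in L[\zeta,\eta],\quad\deg_\eta F<e.$$
The Jacobian determinant of $(w,f,\eta,\zeta)$ with respect to $(w,x,y,z)$ is $\{\eta,\zeta\}=\theta(\{y,z\})=\zeta$. In our coordinates, the vanishing of the divergence of $E$ thus reads
$\partial_\eta(E(\eta)/\zeta)+\partial_\zeta(F/\zeta)=0$, that is,
\begin{equation}\label{eq:div}
\partial_\eta E(\eta)=F/\zeta-\partial_\zeta F.
\end{equation}
In particular $\nu(E(\eta))\le e$, so $E(\eta)=\rho(\zeta)\,x+G(\zeta,\eta)$ with $\rho\in L[\zeta]$ and $G\in L[\zeta,\eta]$. As $x=(f+q(\eta))/\zeta$, this gives
$$\partial_\eta E(\eta)=\rho(\zeta)\,p(\eta)/\zeta+\partial_\eta G.$$
Comparing the coefficient of $\zeta^{-1}$ with that in (\ref{eq:div}), we obtain
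$$F(0,\eta)=\rho(0)\,p(\eta).$$
If $\rho(0)$ were zero, $\zeta$ would divide $E(\zeta)$ in $\Sigma$, and $E(\zeta)$ would vanish. Hence $\rho(0)\in L^*$.

\textit{Step 3: specialization.} Give $(w,f)$ a general value in $\K^{n-2}$. Then $u$ becomes a nonzero constant, $h$ a nonzero Laurent polynomial $h_0(\zeta)$, and $F$ a polynomial $F_0\in\K[\zeta,\eta]$ with $F_0(0,\eta)\in\K^*p(\eta)$. For $t\in\K^*$, evaluate (\ref{eq:T}) at the point with these values of $w,f$ and with $\zeta=t$, $\eta=0$. We find
$$h_0(t)\,F_0\bigl(t,h_0(t)s\bigr)\in Z.$$
So $F_0(t,s)\in Z$ for all but finitely many $t$. Since $Z$ is closed, it contains $F_0(0,s)$, and therefore $p$.\\

{\bf Proof of Theorem~\ref{thm:iff}\ }
If $p\in S$, apply Lemma~\ref{lem:if}. If $p\notin S$, Proposition~\ref{prop:exit} shows that the $S$-equivalence class of $D_p$ is contained in $\DD$. It cannot be the class of $\partial_z$.

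\begin{corollary}\label{cor:trivial}
Assume that $p\notin S$. Then $\UU(D_p)\cap\HH(S)$ is countable. It is trivial if $n\ge4$ or if $p=s^m$.
\end{corollary}

{\bf Proof\ }
The first assertion follows from Theorems~\ref{thm:H} and~\ref{thm:iff}. If $n\ge4$, give $x,y,z,w_1$ the weights $1,0,-1,3$. If $p=s^m$, give $x,y,z$ the weights $e+1,\,3,\,2e-1$. The remaining variables get the weight $0$. In both cases $f,u,\eta,\zeta$ are homogeneous, and so is $D_p$. Its weight, which is that of $g/\eta$, is $3e-1$ in the first case and $3e^2+2e-4$ in the second. As this weight is not zero, all the $e^{tD_p}$ with $t\ne0$ are conjugate under diagonal automorphisms, and these lie in $\HH(S)$. If $\HH(S)$ contained one such $e^{tD_p}$, it would contain uncountably many.

\section{Proofs of the main results}

{\bf Proof of Theorem~\ref{thm:main}\ }
Embed $V$ as a closed subset of $\K^N$ with $N\ge1$, and take $m=N+3$. For $v=(v_4,\ldots,v_m)\in V$, put
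$$p_v=s^m+s^{m-2}+s^{m-3}+\sum_{i=4}^m v_is^{m-i},\qquad \UU_v=\UU(D_{p_v}).$$
The formulas of Section~3 are polynomial in the coefficients of $p$, so $(v,t)\mapsto e^{tD_{p_v}}$ is a morphism from $V\times\K$ to some $\GG_{\le d}$.

For a closed subset $W\subset V$, let $Z_W$ be the closure of the set formed by the constants and the polynomials $\lambda p_v(\alpha s+\beta)$, where $v\in W$, $\lambda,\alpha\in\K^*$ and $\beta\in\K$. It is a cone. We claim that
\begin{equation}\label{eq:slice}
p_v\in Z_W\iff v\in W.
\end{equation}
A polynomial of degree $m$ is brought to the form $s^m+a_2s^{m-2}+\cdots+a_m$ by dividing by its leading coefficient and translating $s$. The $a_i$ are regular functions on the set of polynomials of degree $m$, and the substitution $p\mapsto\lambda p(\alpha s+\beta)$ multiplies $a_i$ by $\alpha^{-i}$. On the open set $\Omega\subset P_m$ where the degree is $m$ and $a_2a_3\ne0$, we thus have a morphism
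$$I=\bigl(a_i\,(a_2/a_3)^i\bigr)_{4\le i\le m}:\Omega\to\K^N$$
which is invariant under these substitutions and satisfies $I(p_v)=v$. Since $\Omega$ is open and $W$ is closed, $I(Z_W\cap\Omega)\subset W$. This proves (\ref{eq:slice}).

Write $\Lambda$ as an increasing union of closed sets $W_k$, and put $S_\Lambda=\bigcup_kZ_{W_k}$. By $(*)$, every closed subset of $V$ contained in $\Lambda$ lies in some $W_k$. So the admissible set $S_\Lambda$ depends only on $\Lambda$ and increases with it. By (\ref{eq:slice}), it contains $p_v$ exactly when $v\in\Lambda$. We set $\HH_\Lambda=\HH(S_\Lambda)$. This subgroup is weakly closed and contains $\TT$, by Theorem~\ref{thm:H}.\\
a) This follows from Theorem~\ref{thm:H}, Theorem~\ref{thm:iff} and Corollary~\ref{cor:trivial}.\\
b) If $\Lambda\subset\Lambda'$, then $S_\Lambda\subset S_{\Lambda'}$ and $\HH_\Lambda\subset\HH_{\Lambda'}$. Conversely, assume that $\sigma\HH_\Lambda\sigma^{-1}\subset\HH_{\Lambda'}$ for some $\sigma\in\GG$, and let $v\in\Lambda$. Then $\HH_{\Lambda'}$ contains $\UU(\sigma\cdot D_{p_v})$ and $\UU(\sigma\cdot\partial_1)$. By Theorem~\ref{thm:H}, both $\sigma\cdot D_{p_v}$ and $\sigma\cdot\partial_1$ lie in $C(S_{\Lambda'})$. Equivalence is $\GG$-invariant, so $D_{p_v}$ is $S_{\Lambda'}$-equivalent to $\partial_1$. Theorem~\ref{thm:iff} gives $v\in\Lambda'$.\\

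{\bf Proof of Theorem~\ref{thm:deg}\ }
Take $m=d^n$ and $p=s^m$. By Theorem~\ref{thm:H} and Corollary~\ref{cor:bounded}, the subgroup $\HH(P_{m-1})$ is weakly closed and contains $\TT$ and $\GG_{\le d}$. By Corollary~\ref{cor:trivial}, it does not contain $e^{D_p}$.

\begin{corollary}[$n\ge3$]\label{cor:notclosed}
The subsets of $\mathbb{N}$, ordered by inclusion, embed in the set of weakly closed subgroups of $\GG$ containing $\Af$. The subgroups obtained are pairwise non-conjugate, and those which correspond to infinite subsets are not closed.
\end{corollary}

{\bf Proof\ }
Apply Theorem~\ref{thm:main} to $V=\K$ and to the sets $\Lambda\subset\mathbb{N}$. If $\Lambda$ is infinite, it is dense in $V$. The closure of $\HH_\Lambda$ then contains every $\UU_v$, while $\HH_\Lambda$ does not contain $\UU_{-1}$.

\end{document}
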